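\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\title{On the Ergodicity of Zig-Zag Processes without Refreshment for Arbitrary Continuously Differentiable Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

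\begin{abstract}
We study the zig-zag process on $\R^d$, whose switching rates are allowed to vanish. For every positive $C^1$ target density, we prove that the invariant probability measure is unique and that the process converges to it in total variation from almost every initial state. No refreshment, growth condition, nondegenerate minimum or further smoothness is needed. Convergence holds from every initial state if the density is $o(|x|^{-(d-2)})$ at infinity, and the exponent $d-2$ cannot be lowered. The proofs combine a likelihood ratio martingale for state-dependent switching with a rigidity theorem for invariant functions.

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification.} 60J25, 60J76, 37A25, 65C05.
\end{abstract}

\section{Introduction}\label{sect-intro}

Let $d\ge1$, $\Sg:=\{-1,1\}^d$ and $E:=\R^d\times\Sg$. For $\theta\in\Sg$, let $F_i\theta$ be obtained from $\theta$ by changing the sign of its $i$th entry. Our subject is the long-time behavior of the process generated by the weakly coupled transport operator
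\begin{equation}\label{eq-A}
\A f(x,\theta):=\langle\theta,\nabla f(x,\theta)\rangle+\sum_{i=1}^d\lambda_i(x,\theta)\bigl(f(x,F_i\theta)-f(x,\theta)\bigr).
\end{equation}
The switching rates $\lambda_i\ge0$ are tied to a potential $U:\R^d\to\R$ by
\begin{equation}\label{eq-rates}
\lambda_i(x,\theta)-\lambda_i(x,F_i\theta)=\theta_i\,\partial_iU(x).
\end{equation}
The smallest solutions of \eqref{eq-rates} are the \emph{canonical} rates $(\theta_i\partial_iU(x))^+$. Any excess over them is called \emph{refreshment}. We write $\lambda:=\sum_i\lambda_i$ and $\rho:=e^{-U}$. The \emph{target} is the measure $\pi(\dd x\times\{\theta\}):=2^{-d}\rho(x)\,\dd x$.

\begin{Definition}\label{def-zz}
The \emph{zig-zag process} $Z=(X,\Theta)$ is the right continuous process that evolves as follows. From the state $(x,\theta)$ it moves along $s\mapsto(x+s\theta,\theta)$. The time $s$ and the index $i$ of the next switch have the possibly defective joint density
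\[
\lambda_i(x+s\theta,\theta)\exp\Bigl\{-\int_0^s\lambda(x+u\theta,\theta)\,\dd u\Bigr\}.
\]
At that time $\theta$ is replaced by $F_i\theta$, and the procedure starts afresh. We then say that coordinate $i$ \emph{flips}.
\end{Definition}

In one dimension this process was studied by \cite{FGM-16} and \cite{BR-17}, among others. \cite{BFR-19} proposed the multidimensional version as a Monte Carlo method for sampling from $\rho$, and proved uniqueness of the invariant measure for strictly positive rates. \cite{ADNR-21} and \cite{LW-22} obtained rates of convergence in the presence of refreshment. The canonical rates are more delicate, since each of them vanishes on at least half of the state space, and the process need not be able to follow a prescribed path. The basic result for them is due to \cite{BRZ-19}. It gives convergence in total variation from every initial state provided that
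\begin{equation}\label{eq-BRZ}
\begin{gathered}
U\in C^3,\qquad U\text{ has a nondegenerate local minimum},\\
U(x)\ge c\log|x|-c'\quad\text{for some }c>d\text{ and }c'\in\R.
\end{gathered}
\end{equation}
The recent survey \cite{B-26} also refers to that paper for ergodicity without refreshment. The proof constructs admissible paths by comparison with a Gaussian target near the minimum. It does not cover $U(x)=|x|^4$, or potentials such as the Huber loss that are not $C^3$, or densities with irregular tails.

On the other hand, the algorithm makes sense as soon as $U\in C^1$ and $\int\rho=1$. This leaves open the question of whether it is always correct: \emph{is the zig-zag process without refreshment ergodic for every positive $C^1$ probability density?} Two examples in \cite{BRZ-19} limit what can be true. There is a Lipschitz potential for which $\pi$ is not ergodic, and there is a $C^1$ density for which the process escapes to infinity from certain initial states.

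We answer the question affirmatively. Let $P_t$ be the transition kernel of $Z$. Theorem \ref{thm-ae} states that $\pi$ is the only invariant probability measure, that
\begin{equation}\label{eq-intro}
\lim_{t\to\infty}\|P_t(z,\cdot)-\pi\|=\PP_z\{\text{some coordinate never flips}\}\qquad\text{for every }z\in E,
\end{equation}
and that the right-hand side vanishes for almost every $z$. By Theorem \ref{thm-all}, it vanishes for all $z$ if $|x|^{d-2}\rho(x)\to0$ at infinity. Thus, for a $C^1$ potential with $\int\rho=1$, the first two conditions in \eqref{eq-BRZ} can be deleted, and $c>d$ can be replaced by $c>d-2$. Theorem \ref{thm-sharp} shows that the threshold $d-2$ is optimal, even for $C^\infty$ potentials tending to infinity.

Our starting point is the method used by \cite{XZ-18}, following \cite{Xi-09}, to solve the martingale problem for weakly coupled L\'evy type operators. They first let the regimes switch at unit rates, independently of the position, and then recover state-dependent and possibly vanishing rates through a likelihood ratio martingale. For \eqref{eq-A}, the natural reference process consists of $d$ independent telegraph processes. The likelihood ratio transfers their absolute continuity and their time reversal symmetry to $Z$, using only first derivatives of $U$. It also shows that an invariant function is constant along the flow, and is unchanged by the $i$th flip wherever $\partial_iU\ne0$.

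The main new step is Theorem \ref{thm-rigid}, which says that these two properties force the function to be constant. No admissible paths are constructed. Instead, we show that a nonconstant invariant function produces a checkerboard pattern of infinite area in a two-dimensional plane, on which $U$ is constant. This contradicts the integrability of $\rho$.

Section \ref{sect-prelim} contains the standing assumption and a convergence theorem from the literature. Section \ref{sect-LR} develops the likelihood ratio, and Section \ref{sect-rigid} proves the rigidity theorem. Convergence from almost every initial state is treated in Section \ref{sect-ae}, and convergence from every initial state in Section \ref{sect-all}.

We use the following notation. The law of $Z$ with initial state $z$ or initial distribution $\nu$ is $\PP_z$ or $\PP_\nu$, and $\{\F_t\}$ is the natural filtration on path space. For a finite signed measure, $\|\nu\|:=\sup_A|\nu(A)|$. The standard basis of $\R^d$ is $e_1,\dots,e_d$. For $H\subset\{1,\dots,d\}$, we put $x_H:=(x_i)_{i\in H}$ and $E_H:=\R^H\times\{-1,1\}^H$. The product of Lebesgue measure and counting measure on $E_H$ is denoted by $\mu_H$. If $H=\emptyset$, then $\R^H$ and $E_H$ are single points of unit mass.

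\subsection{Assumptions and Preliminaries}\label{sect-prelim}

The following assumption is in force throughout.

\begin{Assumption}\label{assump}
\leavevmode
\begin{itemize}
\item[(i)] $U\in C^1(\R^d)$ and $\int_{\R^d}e^{-U(x)}\dd x=1$.
\item[(ii)] The functions $\lambda_i:E\to[0,\infty)$ are Borel measurable, locally bounded, and satisfy \eqref{eq-rates}.
\end{itemize}
\end{Assumption}

\begin{Remark}
The canonical rates satisfy (ii), and \eqref{eq-rates} always gives $\lambda_i(x,\theta)\ge(\theta_i\partial_iU(x))^+$. Since $|X(t)-X(0)|_\infty\le t$, the rates met up to any fixed time are bounded. Hence the flips do not accumulate, and Definition \ref{def-zz} yields a strong Markov process; see \cite{Davis-93}.
\end{Remark}

We shall use the following theorem of \cite{PR-00}.

\begin{Theorem}\label{thm-PR}
Let $\{T_t\}$ be a strongly continuous semigroup on $L^1(m)$, where $m$ is $\sigma$-finite, and let each $T_t$ map probability densities to probability densities. Suppose that
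\begin{itemize}
\item[{\rm(a)}] for some $t_0>0$ there is a measurable $k\ge0$, with $\iint k\,\dd m\,\dd m>0$, such that $T_{t_0}\varphi\ge\int k(\cdot,z)\varphi(z)\,m(\dd z)$ for every density $\varphi$;
\item[{\rm(b)}] exactly one density $\varphi_*$ is fixed by all the $T_t$, and $\varphi_*>0$ almost everywhere.
\end{itemize}
Then $T_t\varphi\to\varphi_*$ in $L^1(m)$ as $t\to\infty$, for every density $\varphi$.
\end{Theorem}

\section{Likelihood Ratio and Time Reversal}\label{sect-LR}

Let $\wh\PP_z$ be the law of the process in Definition \ref{def-zz} when all the $\lambda_i$ are replaced by $1$. Under $\wh\PP_z$, the coordinates flip at the points of $d$ independent unit Poisson processes. Denote the successive flip times by $\tau_n$ and their indices by $i_n$, and put
\begin{equation}\label{eq-M}
M_t(Z):=\prod_{n:\,\tau_n\le t}\lambda_{i_n}\bigl(X(\tau_n),\Theta(\tau_n-)\bigr)\,
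\exp\Bigl\{-\int_0^t\bigl[\lambda(Z(s))-d\bigr]\dd s\Bigr\}.
\end{equation}
This is the martingale of \citet[Section 3]{XZ-18}, with the complete graph on the regimes replaced by the hypercube. In our setting its role can be checked directly.

\begin{Lemma}\label{lem-LR}
For all $z\in E$ and $t\ge0$, we have $\dd\PP_z=M_t\,\dd\wh\PP_z$ on $\F_t$.
\end{Lemma}

\begin{proof}
A path on $[0,t]$ starting from $z$ is determined by the number, times and indices of its flips. By Definition \ref{def-zz}, the density of these data under $\PP_z$ is the product in \eqref{eq-M} multiplied by $\exp\{-\int_0^t\lambda(Z(s))\dd s\}$. Under $\wh\PP_z$ it is $e^{-td}$.
\end{proof}

Let $\sigma_H$ be the first time by which every coordinate in $H$ has flipped. We set $\sigma_\emptyset:=0$ and $\sigma:=\sigma_{\{1,\dots,d\}}$. The smoothing effect of flipping all coordinates was already used by \cite{BRZ-19}. We need it in the following form.

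\begin{Lemma}\label{lem-ac}
For all $z$, $t$ and $H$, the measure $\PP_z\{(X_H(t),\Theta_H(t))\in\cdot\,,\ \sigma_H\le t\}$ is absolutely continuous with respect to $\mu_H$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-LR}, we may work under $\wh\PP_z$. Condition on the number of flips of each coordinate in $[0,t]$. The coordinates remain independent. If coordinate $i$ flips at least once, its flip times have a joint density, and $X_i(t)$ is a nonconstant affine function of them. So $X_i(t)$ has a density.
\end{proof}

Next we record a pathwise form of the known skew reversibility of the zig-zag process (see \citealp{AL-21}), allowing some coordinates to be frozen. Define
\[
\lambda_i^*(x,\theta):=\lambda_i(x,-F_i\theta).
\]
These rates again satisfy Assumption \ref{assump}(ii). Let $\PP_z^*$ and $M_t^*$ be the corresponding law and likelihood ratio. For a path on $[0,t]$ with no flip at time $t$, let $Z^*$ be the right continuous version of $s\mapsto(X(t-s),-\Theta(t-s))$. Finally, let $N_t^J$ be the event that no coordinate in $J$ flips up to time $t$, and let $N_\infty^J:=\bigcap_tN_t^J$.

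\begin{Lemma}\label{lem-reverse}
Fix $t>0$, $J\subset\{1,\dots,d\}$ and $(x_J,\theta_J)\in E_J$, and put $H:=J^c$. For $\zeta=(y,\eta)\in E_H$, write
\[
z(\zeta):=\bigl((x_J,y),(\theta_J,\eta)\bigr),\qquad
z^*(\zeta):=\bigl((x_J+t\theta_J,y),(-\theta_J,\eta)\bigr).
\]
Then every nonnegative measurable functional $\Phi$ of paths on $[0,t]$ satisfies
\begin{equation}\label{eq-reverse}
\int\rho(x_J,y)\,\E_{z(\zeta)}\bigl[\Phi(Z^*);N_t^J\bigr]\mu_H(\dd\zeta)
=\int\rho(x_J+t\theta_J,y)\,\E^*_{z^*(\zeta)}\bigl[\Phi(Z);N_t^J\bigr]\mu_H(\dd\zeta).
\end{equation}
In particular, $\pi$ is invariant, and for every $R>0$,
\begin{equation}\label{eq-frozen}
\int_{|y|_\infty\le R}\rho(x_J,y)\,\PP_{z(\zeta)}(N_t^J)\,\mu_H(\dd\zeta)
\le2^{|H|}\int_{|y|_\infty\le R+t}\rho(x_J+t\theta_J,y)\,\dd y.
\end{equation}
\end{Lemma}

\begin{proof}
{\em Step 1.} A flip of $Z$ from $\theta$ to $F_i\theta$ at the position $x$ becomes a flip of $Z^*$ from $-F_i\theta$ to $-\theta$. We have
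\[
\lambda_i^*(x,-F_i\theta)=\lambda_i(x,\theta),\qquad
\sum_i\lambda_i^*(x,-\theta)=\lambda(x,\theta)-\langle\theta,\nabla U(x)\rangle,
\]
the second identity by \eqref{eq-rates}. Since $\int_0^t\langle\Theta,\nabla U(X)\rangle\dd s=U(X(t))-U(X(0))$, it follows that
\begin{equation}\label{eq-MM}
\rho(X(0))\,M_t(Z)=\rho(X(t))\,M_t^*(Z^*).
\end{equation}

{\em Step 2.} Consider one coordinate of the reference process, started from the measure $\mu_{\{i\}}$. Its path is described by $(x_i,\theta_i,\Pi)$, where $\Pi\subset(0,t)$ is the Poisson set of flip times. The reversed path is described by $(X_i(t),-\Theta_i(t),t-\Pi)$. For fixed $\Pi$, the map $(x_i,\theta_i)\mapsto(X_i(t),-\Theta_i(t))$ has the form $(x_i+c\theta_i,\pm\theta_i)$, so it preserves $\mu_{\{i\}}$. Also $t-\Pi$ has the law of $\Pi$. Hence reversal preserves this path measure.

We apply this to each $i\in H$. On $N_t^J$, the coordinates in $J$ follow the straight path from $(x_J,\theta_J)$. Its reversal is the straight path from $(x_J+t\theta_J,-\theta_J)$, and both have reference probability $e^{-|J|t}$. Together with independence, \eqref{eq-MM} and Lemma \ref{lem-LR}, this proves \eqref{eq-reverse}.

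{\em Step 3.} The choice $J=\emptyset$, $\Phi(Z)=g(X(0),-\Theta(0))$ gives $\E_\pi[g(Z(t))]=\pi(g)$. For \eqref{eq-frozen}, let $\Phi(Z)$ be the indicator of $\{|X_H(0)|_\infty\le R+t\}$. Then $\Phi(Z^*)=1$ whenever $|X_H(0)|_\infty\le R$.
\end{proof}

\section{Invariant Functions}\label{sect-rigid}

For a function $f$ on $E$, write $f_\theta:=f(\cdot,\theta)$. Introduce the open sets
\[
O_i:=\{x\in\R^d:\partial_iU(x)\ne0\}.
\]
The likelihood ratio reduces invariance to two deterministic conditions.

\begin{Lemma}\label{lem-inv}
Let $f$ be a bounded Borel function such that $f(Z(t))=f(Z(0))$ $\PP_\pi$-almost surely for each $t>0$. Then, for all $\theta\in\Sg$, $t\in\R$ and $i$,
\begin{align}
f_\theta(x+t\theta)&=f_\theta(x)&&\text{for almost every }x\in\R^d,\label{eq-flow}\\
f_{F_i\theta}(x)&=f_\theta(x)&&\text{for almost every }x\in O_i.\label{eq-flip}
\end{align}
\end{Lemma}

\begin{proof}
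Fix $t>0$. By Lemma \ref{lem-LR}, for almost every $z$ the equality $f(Z(t))=f(z)$ holds $\wh\PP_z$-almost surely on $\{M_t>0\}$. The path without flips has positive reference probability and has $M_t>0$. This gives \eqref{eq-flow} for $t>0$, and translation gives it for $t<0$.

Now take $t=1$ and consider paths with a single flip, of index $i$, at time $s$ and position $y$. Under the reference law, $s$ is conditionally uniform on $(0,1)$. Moreover, $M_1>0$ if $\theta_i\partial_iU(y)>0$. Thus, for almost every $(y,s)$ with $\theta_i\partial_iU(y)>0$,
\[
f_\theta(y-s\theta)=f_{F_i\theta}\bigl(y+(1-s)F_i\theta\bigr).
\]
By \eqref{eq-flow} and Fubini's theorem, $f_\theta=f_{F_i\theta}$ almost everywhere on $\{\theta_i\partial_iU>0\}$. Exchanging $\theta$ and $F_i\theta$ covers the rest of $O_i$.
\end{proof}

This section is devoted to the following rigidity theorem.

\begin{Theorem}\label{thm-rigid}
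A bounded Borel function $f$ on $E$ that satisfies \eqref{eq-flow} and \eqref{eq-flip} is almost everywhere equal to a constant.
\end{Theorem}

We argue by contradiction and study the closure $\Gamma$ of the set on which the functions $f_\theta$ disagree. We select a part of $\Gamma$ on which as many partial derivatives of $U$ as possible are nonzero. Lemma \ref{lem-segment} shows that one cannot leave this part, or change $U$, by moving inside $\Gamma$ in the remaining directions. Lemma \ref{lem-wall} shows that, in this part, the points at which $f_\theta$ is not locally constant fill out whole lines. Two families of such lines will form the checkerboard.

To begin, replace $f_\theta(x)$ by the upper limit, as $n\to\infty$, of its averages over the balls of radius $1/n$ centered at $x$. This changes $f$ only on a null set. After this replacement, \eqref{eq-flow} holds for \emph{every} $x$ and $t$, and \eqref{eq-flip} holds for \emph{every} $x\in O_i$. In addition,
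\begin{equation}\label{eq-precise}
\text{if $f_\theta=f_\eta$ almost everywhere on an open set, then $f_\theta=f_\eta$ on that set.}
\end{equation}
For $x\in O_i$ and small $|s|$, we obtain
\[
f_\theta(x)=f_\theta(x+s\theta)=f_{F_i\theta}(x+s\theta)=f_{F_i\theta}(x+s\theta-sF_i\theta)=f_\theta(x+2s\theta_ie_i).
\]
Therefore
\begin{equation}\label{eq-ei}
\text{each $f_\theta$ is constant on every segment in $O_i$ that is parallel to $e_i$.}
\end{equation}

Define
\begin{align*}
D&:=\{x:f_\theta(x)\ne f_\eta(x)\text{ for some }\theta,\eta\in\Sg\},\qquad\Gamma:=\overline D,\\
S_\theta&:=\{x:f_\theta\text{ is not constant on any neighborhood of }x\}.
\end{align*}
Each $S_\theta$ is closed, and $S_\theta\subset\Gamma$. Indeed, on a ball disjoint from $\Gamma$, all the $f_\theta$ equal a single function. That function is constant along every direction in $\Sg$, and these directions span $\R^d$, so it is locally constant. In particular, $f$ is constant if $\Gamma=\emptyset$.

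\emph{For the rest of this section we suppose that $\Gamma\ne\emptyset$.} Choose $I\subset\{1,\dots,d\}$ of largest cardinality such that the open set
\[
O:=\bigcap_{i\in I}O_i
\]
meets $\Gamma$, where $O=\R^d$ if $I=\emptyset$. Put $K:=I^c$. If $K$ were empty, \eqref{eq-flip} would make $O$ disjoint from $D$, and hence from $\Gamma$. So $K\ne\emptyset$. The maximality of $I$ gives
\begin{equation}\label{eq-K}
\partial_kU=0\quad\text{on }\Gamma\cap O,\qquad k\in K.
\end{equation}

By \eqref{eq-ei}, on any open cube in $O$ with sides parallel to the axes, every $f_\theta$ depends on $x_K$ alone. The same is then true of $\one_D$ and $\one_\Gamma$. Consequently,
\begin{equation}\label{eq-product}
\text{for $i\in I$, $\one_\Gamma$ is constant on every segment in $O$ that is parallel to $e_i$.}
\end{equation}
Put $\theta^K:=\sum_{k\in K}\theta_ke_k$. If $x\in O$, then for all $x'$ near $x$ and all small $|s|$ we have $f_\theta(x'+s\theta^K)=f_\theta(x'+s\theta)=f_\theta(x')$. Hence
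\begin{equation}\label{eq-thetaK}
\text{$f_\theta$ and $\one_{S_\theta}$ are constant on every segment in $O$ that is parallel to $\theta^K$.}
\end{equation}

\begin{Lemma}\label{lem-segment}
Let $\gamma:[0,1]\to\Gamma$ be a line segment along which $x_I$ is constant, and let $\gamma(0)\in O$. Then the segment lies in $O$, and $U$ is constant on it.
\end{Lemma}

\begin{proof}
Suppose that $\gamma([0,s])\subset O$, and let $i\in I$. By compactness and \eqref{eq-product}, the translate $\gamma([0,s])+\e e_i$ lies in $\Gamma\cap O$ for all small $|\e|$. Only the coordinates in $K$ vary along this translate, so \eqref{eq-K} yields
\[
U(\gamma(s)+\e e_i)=U(\gamma(0)+\e e_i).
\]
Differentiating at $\e=0$, we find that $\partial_iU(\gamma(s))=\partial_iU(\gamma(0))$.

If $\gamma$ left $O$ at a first time $s_*>0$, continuity of $\nabla U$ would give $\partial_iU(\gamma(s_*))=\partial_iU(\gamma(0))\ne0$ for every $i\in I$. This means that $\gamma(s_*)\in O$, a contradiction. So the segment lies in $\Gamma\cap O$, and $U$ is constant on it by \eqref{eq-K}.
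\end{proof}

\begin{Lemma}\label{lem-wall}
If $x\in S_\theta\cap O$, then the line $x+\R\theta^K$ lies in $S_\theta\cap O$, and $U$ is constant on it. Moreover, $S_\theta\cap O$ has Lebesgue measure zero.
\end{Lemma}

\begin{proof}
Suppose that one of the two rays from $x$ along this line leaves $O$, and let $x'$ be its first point outside $O$. By \eqref{eq-thetaK}, the segment $[x,x')$ lies in $S_\theta$. Since $S_\theta$ is closed, $[x,x']\subset S_\theta\subset\Gamma$. Lemma \ref{lem-segment} then gives $x'\in O$, a contradiction. So the line lies in $O$, and the first assertion follows from \eqref{eq-thetaK} and Lemma \ref{lem-segment}.

Thus the Borel set $S_\theta\cap O$ is a union of parallel lines, on each of which $\rho$ has infinite integral. As $\rho\in L^1(\R^d)$, Fubini's theorem shows that this set is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
We derive a contradiction from $\Gamma\ne\emptyset$ in four steps.

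{\em Step 1: a base point.} The open set $O$ meets $\Gamma$, so it meets $D$. By \eqref{eq-precise}, $D\cap O$ has positive measure. By Lemma \ref{lem-wall}, it contains a point outside all the sets $S_\theta$. Hence there are $\theta,\eta\in\Sg$ and an open ball in $O$ on which $f_\theta$ and $f_\eta$ are two different constants. Put
\[
v:=\theta^K,\qquad w:=\eta^K,\qquad W:=S_\theta\cup S_\eta.
\]
By Fubini's theorem, we can choose $x_0$ in this ball such that $\rho$ is integrable on each of the affine subspaces $x_0+\R v$, $x_0+\R w$ and $L:=x_0+\R v+\R w$. Let
\[
T:=\{x\in L\cap\Gamma\cap O:U(x)=U(x_0)\}.
\]
Then $x_0\in T\setminus W$. Lemma \ref{lem-segment} has the following two consequences.
\begin{itemize}
\item[(T1)] A segment in $L\cap\Gamma$ that starts in $T$ lies in $T$.
\item[(T2)] Let $x\in T$ satisfy $f_\theta(x)\ne f_\eta(x)$, and let $x'\in L$. If $[x,x')$ misses $W$, then $[x,x']\subset T$.
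\end{itemize}
For (T2), note that $f_\theta$ and $f_\eta$ are constant on $[x,x')$. So $[x,x')\subset D$, and (T1) applies.

{\em Step 2: two families of lines.} The ray from $x_0$ in the direction $v$ meets $W$. Otherwise it would lie in $T$ by (T2), and $\rho$ would not be integrable on it. Let $x_0+a_0v$ be its first point in $W$. This point is in $T$ by (T2). It is not in $S_\theta$, since Lemma \ref{lem-wall} would then give $x_0\in S_\theta$. So it is in $S_\eta$, and Lemma \ref{lem-wall} yields
\[
x_0+a_0v+\R w\subset S_\eta\cap T.
\]
Since $x_0\notin S_\eta$, the vectors $v$ and $w$ are not parallel, and $L$ is a plane. In the same way, $x_0+b_0w+\R v\subset S_\theta\cap T$ for some $b_0$.

From now on we identify $(a,b)\in\R^2$ with $x_0+av+bw\in L$. Define
\[
A:=\{a:\{a\}\times\R\subset S_\eta\cap T\},\qquad
B:=\{b:\R\times\{b\}\subset S_\theta\cap T\}.
\]
Then $a_0\in A$ and $b_0\in B$. By Lemma \ref{lem-wall}, for every $(a,b)\in T$,
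\begin{equation}\label{eq-AB}
(a,b)\in S_\eta\iff a\in A,\qquad(a,b)\in S_\theta\iff b\in B.
\end{equation}
Applying \eqref{eq-AB} on the lines $\R\times\{b_0\}$ and $\{a_0\}\times\R$ shows that $A$ and $B$ are closed. By a \emph{cell} we mean a product $C=\alpha\times\beta$ of a component of $\R\setminus A$ and a component of $\R\setminus B$. Every point of $L$ outside the cells belongs to $T$. By \eqref{eq-AB}, the point $x_0=(0,0)$ lies in a cell $C_0$.

We claim that
\begin{itemize}
\item[(T3)] if a cell $C$ contains a point $x\in T$ with $f_\theta(x)\ne f_\eta(x)$, then $C\subset T$, and $f_\theta$ and $f_\eta$ are constant on $C$.
\end{itemize}
Indeed, $C\cap T\cap W=\emptyset$ by \eqref{eq-AB}. If a segment in $C$ starting from $x$ met $W$, its first point in $W$ would lie in $T$ by (T2), which is impossible. Since $C$ is convex, it misses $W$, and (T2) gives the claim.

{\em Step 3: the values near a corner.} Set
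\[
g(b):=f_\theta(a_0,b),\qquad h(a):=f_\eta(a,b_0).
\]
Let $C=\alpha\times\beta$ be a cell. The set $\{a_0\}\times\beta$ lies in $T$, so it misses $S_\theta$ by \eqref{eq-AB}. Thus $g$ is constant on $\beta$. Likewise $h$ is constant on $\alpha$.

Since $A$ and $B$ are nonempty, $\alpha$ has a finite endpoint $a_1\in A$, and $\beta$ has a finite endpoint $b_1\in B$. The line $\R\times\{b_1\}$ lies in the open set $O$. By compactness, the segment from $(a_0,b)$ to $(a,b)$ lies in $O$ whenever $(a,b)$ is close enough to $(a_1,b_1)$. This segment is parallel to $v=\theta^K$, so $f_\theta$ is constant on it by \eqref{eq-thetaK}. The same reasoning applies to $f_\eta$ along the line $\{a_1\}\times\R$. Therefore
\begin{equation}\label{eq-corner}
f_\theta(a,b)=g(b)\quad\text{and}\quad f_\eta(a,b)=h(a)\qquad\text{for $(a,b)$ near $(a_1,b_1)$.}
\end{equation}

{\em Step 4: the checkerboard.} Consider the Borel set
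\[
\Delta:=\{(a,b)\in\R^2:g(b)\ne h(a)\}.
\]
By Step 3, each cell is either contained in $\Delta$ or disjoint from it. By (T3), $f_\theta$ and $f_\eta$ are different constants on $C_0$. So \eqref{eq-corner} gives $C_0\subset\Delta$, and $\Delta$ has positive area.

Let $C$ be any cell contained in $\Delta$. By \eqref{eq-corner}, the points of $C$ near the corner $(a_1,b_1)$ satisfy $f_\theta\ne f_\eta$. The corner lies in $T$. Hence a short segment from the corner into $C$ lies in $\Gamma$, and by (T1) it lies in $T$. Now (T3) gives $C\subset T$. Since the points outside the cells are in $T$ too, we conclude that $\Delta\subset T$. Thus $\rho$ equals the positive constant $\rho(x_0)$ on $\Delta$. As $\rho$ is integrable on $L$, the area of $\Delta$ is finite.

It follows that, for almost every $b$, the set $\{a:h(a)\ne g(b)\}$ has finite measure. Any two such $b$ have the same value $g(b)$, because two sets of finite measure cannot cover $\R$. So $g$ equals some constant $c$ almost everywhere, and $\Delta$ coincides with $\{h\ne c\}\times\R$ up to a null set. Its area is then zero or infinite. This contradiction shows that $\Gamma=\emptyset$, and the theorem follows.
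\end{proof}

\begin{Remark}\label{rem-Lip}
The hypothesis $U\in C^1$ cannot be weakened to Lipschitz continuity. This is shown by the potential $U(x)=\max\{|x_1|,|x_2|\}$ from \cite{BRZ-19}. For it, $f(x,\theta):=\operatorname{sgn}(x_1\theta_2-x_2\theta_1)$ satisfies \eqref{eq-flow}. It also satisfies \eqref{eq-flip}, since it does not depend on $\theta_1$ when $|x_1|>|x_2|$, nor on $\theta_2$ when $|x_2|>|x_1|$.
\end{Remark}

\section{Ergodicity: Almost Every Initial State}\label{sect-ae}

Recall that $\sigma$ is the first time by which all coordinates have flipped. Define
\[
p(z):=\PP_z\{\sigma=\infty\},\qquad z\in E.
\]

\begin{Theorem}\label{thm-ae}
Under Assumption \ref{assump}, the following assertions hold.
\begin{itemize}
\item[{\rm(a)}] We have $p(z)=0$ for almost every $z$. For every $z$, the events $\{\sigma=\infty\}$ and $\{|X(t)|\to\infty\}$ coincide $\PP_z$-almost surely.
\item[{\rm(b)}] For every $z\in E$, $\lim_{t\to\infty}\|P_t(z,\cdot)-\pi\|=p(z)$.
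\item[{\rm(c)}] The target $\pi$ is the only invariant probability measure.
\item[{\rm(d)}] For every $z\in E$ and every locally bounded Borel function $g\in L^1(\pi)$,
\[
\frac1t\int_0^tg(Z(s))\,\dd s\longrightarrow\pi(g)\qquad\PP_z\text{-almost surely on }\{\sigma<\infty\}.
\]
\end{itemize}
\end{Theorem}

We first prove (a), then treat absolutely continuous initial distributions, and finally pass to an arbitrary initial state. The link between the last two steps is the kernel
\begin{equation}\label{eq-Q}
Q_t(z,\cdot):=\PP_z\{Z(t)\in\cdot\,,\ \sigma\le t\}.
\end{equation}
By Lemma \ref{lem-ac} and the positivity of $\rho$, we have $Q_t(z,\cdot)\ll\pi$ for every $z$.

\begin{Lemma}\label{lem-escape}
Assertion {\rm(a)} of Theorem \ref{thm-ae} holds. Moreover, $\nu(p)=0$ for every invariant probability measure $\nu$.
\end{Lemma}

\begin{proof}
A coordinate that never flips moves at constant nonzero velocity. So $\{\sigma=\infty\}\subset G:=\{|X(t)|\to\infty\}$. If $\nu$ is an invariant probability measure, Fatou's lemma gives
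\[
\PP_\nu(G)\le\liminf_{n\to\infty}\PP_\nu\{|X(n)|>R\}=\nu\{|x|>R\}
\]
for every $R$. Hence $\PP_\nu(G)=0$ and $\nu(p)=0$. Taking $\nu=\pi$, we see that $\PP_{z'}(G)=0$ for almost every $z'$. For arbitrary $z$ and $t$, the Markov property now gives
\[
\PP_z(G\cap\{\sigma\le t\})=\int Q_t(z,\dd z')\,\PP_{z'}(G)=0.
\]
It remains to let $t\to\infty$.
\end{proof}

\begin{Lemma}\label{lem-ac-conv}
If $\nu\ll\pi$ is a probability measure, then $\|\nu P_t-\pi\|\to0$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
Since $\pi$ is invariant, the formula $(\varphi\pi)P_t=(T_t\varphi)\pi$ defines a contraction semigroup on $L^1(\pi)$ that preserves probability densities. Equivalently,
\[
(T_t\varphi)(Z(t))=\E_\pi\bigl[\varphi(Z(0))\,\big|\,Z(t)\bigr].
\]
For bounded continuous $\varphi$, we have
\[
\|T_t\varphi-\varphi\|_{L^1(\pi)}\le\E_\pi|\varphi(Z(0))-\varphi(Z(t))|\to0\qquad\text{as }t\downarrow0.
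\]
Such functions are dense, so the semigroup is strongly continuous. We now check the conditions of Theorem \ref{thm-PR} with $m=\pi$.

By Lemma \ref{lem-escape}, $\PP_\pi\{\sigma\le t_0\}>0$ for some $t_0$. The Borel $\sigma$-field of $E$ is countably generated, so we can write $Q_{t_0}(z,\dd z')=k(z',z)\pi(\dd z')$ with $k$ jointly measurable. As $P_{t_0}\ge Q_{t_0}$, condition (a) holds.

The density $1$ is invariant. Let $\varphi$ be any invariant density. Then $\varphi(Z(t))$ is a conditional expectation of $\varphi(Z(0))$, and the two variables have the same law under $\PP_\pi$. Equality therefore holds in the conditional Jensen inequality for the strictly concave function $\sqrt{\cdot}$. This forces $\varphi(Z(t))=\varphi(Z(0))$ almost surely. By Lemma \ref{lem-inv} and Theorem \ref{thm-rigid}, applied to $f=\varphi/(1+\varphi)$, the density $\varphi$ is almost everywhere constant. So $\varphi=1$, and condition (b) holds.
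\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ae}]
Part (a) is contained in Lemma \ref{lem-escape}.

For $t\ge s$, the measure $P_t(z,\cdot)$ is the sum of $Q_s(z,\cdot)P_{t-s}$ and a nonnegative measure of mass $\PP_z\{\sigma>s\}$. By Lemma \ref{lem-ac-conv}, the first term converges in total variation to $\PP_z\{\sigma\le s\}\,\pi$. Hence
\[
\limsup_{t\to\infty}\|P_t(z,\cdot)-\pi\|\le\PP_z\{\sigma>s\},
\]
and the right-hand side tends to $p(z)$ as $s\to\infty$. Conversely, (a) gives $\liminf_t\PP_z\{|X(t)|>R\}\ge p(z)$, so that
\[
\liminf_{t\to\infty}\|P_t(z,\cdot)-\pi\|\ge p(z)-\pi\{|x|>R\}.
\]
Letting $R\to\infty$ proves (b).

If $\nu$ is an invariant probability measure, then (b) and Lemma \ref{lem-escape} give
\[
\|\nu-\pi\|\le\int\|P_t(z,\cdot)-\pi\|\,\nu(\dd z)\longrightarrow\nu(p)=0.
\]
This proves (c).

By (a), (b) and the Markov property, the stationary process under $\PP_\pi$ is mixing, and hence ergodic. Birkhoff's theorem shows that the convergence in (d) holds $\PP_{z'}$-almost surely for almost every $z'$. Since $Q_n(z,\cdot)\ll\pi$ and $\int_0^n|g(Z(s))|\,\dd s<\infty$, it holds $\PP_z$-almost surely on $\{\sigma\le n\}$ for each integer $n$. This proves (d).
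\end{proof}

\section{Ergodicity: Every Initial State}\label{sect-all}

By Theorem \ref{thm-ae}, convergence from every initial state is equivalent to $p\equiv0$. We obtain this under the following condition.

\begin{Assumption}\label{assump-tail}
For every $J\subset\{1,\dots,d\}$ with $|J|\ge2$, every $(x_J,\theta_J)\in E_J$ and every $R>0$,
\begin{equation}\label{eq-marginal}
\liminf_{t\to\infty}\int_{\{y\in\R^{J^c}:\,|y|_\infty\le R+t\}}\rho(x_J+t\theta_J,y)\,\dd y=0.
\end{equation}
\end{Assumption}

\begin{Remark}\label{rem-tail}
For $d=1$ there is nothing to check. For $d\ge2$, the domain of integration in \eqref{eq-marginal} has measure $O(t^{d-2})$, and $|(x_J+t\theta_J,y)|\ge t-|x_J|$. So Assumption \ref{assump-tail} holds whenever
\begin{equation}\label{eq-tail}
\lim_{|x|\to\infty}|x|^{d-2}\rho(x)=0.
\end{equation}
This includes the growth condition in \eqref{eq-BRZ}, and every log-concave density satisfying Assumption \ref{assump}. Note also that \eqref{eq-marginal} is automatic when $|J|=1$, because the marginal densities of $\rho$ are integrable.
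\end{Remark}

\begin{Theorem}\label{thm-all}
Suppose that Assumptions \ref{assump} and \ref{assump-tail} hold. Then
\[
\lim_{t\to\infty}\|P_t(z,\cdot)-\pi\|=0\qquad\text{for every }z\in E.
\]
If the rates are continuous, as the canonical rates are, then the convergence is uniform on compact subsets of $E$.
\end{Theorem}

\cite{BRZ-19} also exclude escape to infinity by passing to a process in fewer dimensions. Here the estimate \eqref{eq-frozen} does this in one step and leads to the exponent $d-2$.

\begin{proof}
{\em Step 1.} Fix $J\ne\emptyset$ and $(x_J,\theta_J)\in E_J$, and put $H:=J^c$. By Assumption \ref{assump-tail} and Remark \ref{rem-tail}, \eqref{eq-marginal} holds. Since $N_\infty^J\subset N_t^J$ and $\rho>0$, we deduce from \eqref{eq-frozen} that
\begin{equation}\label{eq-null}
\PP_{z(\zeta)}(N_\infty^J)=0\qquad\text{for $\mu_H$-almost every }\zeta.
\end{equation}

Now let $z=(x,\theta)$ be arbitrary, and let $n$ be a positive integer. By the Markov property,
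\[
\PP_z\bigl(N_\infty^J\cap\{\sigma_H\le n\}\bigr)
=\E_z\bigl[\PP_{Z(n)}(N_\infty^J);\ N_n^J\cap\{\sigma_H\le n\}\bigr].
\]
On the event in the last expectation, the $J$-part of $Z(n)$ is the fixed point $(x_J+n\theta_J,\theta_J)$. The law of its $H$-part on this event is absolutely continuous by Lemma \ref{lem-ac}. So the expectation vanishes, by \eqref{eq-null} applied to that fixed point.

The event $\{\sigma=\infty\}$ is the union of the events $N_\infty^J\cap\{\sigma_{J^c}\le n\}$ over $J\ne\emptyset$ and $n\ge1$. Hence $p(z)=0$, and Theorem \ref{thm-ae}(b) gives the convergence.

{\em Step 2.} Suppose that the rates are continuous. We show that $z\mapsto Q_t(z,\cdot)$ is continuous in total variation. Under $\wh\PP_{(0,\theta)}$, put $M_t^x:=M_t(x+X,\Theta)$. By Lemma \ref{lem-LR},
\[
Q_t((x,\theta),A)=\wh\E_{(0,\theta)}\bigl[M_t^x\,\one_A(x+X(t),\Theta(t));\ \sigma\le t\bigr].
\]
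As $x'\to x$, we have $M_t^{x'}\to M_t^x$ pointwise. These variables have mean one, so they converge in $L^1$ by Scheff\'e's lemma. Thus $Q_t((x',\theta),\cdot)$ differs by $o(1)$ in total variation from the translate of $Q_t((x,\theta),\cdot)$ by $x'-x$. The latter measure has a Lebesgue density, and translation is continuous in $L^1$. This proves the continuity.

Put $\delta_t(z):=\|P_t(z,\cdot)-\pi\|$. The kernel $P_t-Q_t$ is nonnegative, and its mass $\PP_z\{\sigma>t\}=1-Q_t(z,E)$ is continuous in $z$. Therefore
\[
\limsup_{z'\to z}\delta_t(z')\le\delta_t(z)+\PP_z\{\sigma>t\}.
\]
By Step 1, the right-hand side tends to $0$ as $t\to\infty$. Given $\e>0$, each $z$ thus has a neighborhood on which $\delta_t<\e$ for some $t$. Since $\delta_t$ is nonincreasing in $t$, a finite covering gives uniform convergence on compact sets.
\end{proof}

\begin{Remark}\label{rem-d2}
Even without Assumption \ref{assump-tail}, Step 1 shows that the set of coordinates that never flip is almost surely not a singleton. For $d=2$, this makes the limit in \eqref{eq-intro} explicit:
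\[
p(x,\theta)=\exp\Bigl\{-\int_0^\infty\lambda(x+t\theta,\theta)\,\dd t\Bigr\}.
\]
As a variant of the ridge example of \cite{BRZ-19}, take $U(x)=(x_1-x_2)^2e^{|x|^2}+c_0$, where $c_0$ is a normalizing constant. Then $\nabla U=0$ on the diagonal, so $p(0,(1,1))=1$ for the canonical rates. Hence, for $d=2$, condition \eqref{eq-tail} cannot be weakened to boundedness of $\rho$.
\end{Remark}

Our last result shows that the exponent in \eqref{eq-tail} is optimal in every higher dimension. In particular, for $d\ge3$ it is not enough that $U$ tends to infinity.

\begin{Theorem}\label{thm-sharp}
Let $d\ge3$ and $0<a<d-2$. There is a potential $U\in C^\infty(\R^d)$, with $\int\rho=1$ and $|x|^a\rho(x)\to0$ as $|x|\to\infty$, whose canonical zig-zag process satisfies $\sup_{z\in E}p(z)=1$.
\end{Theorem}

The first two coordinates will act as a clock. Each of the others climbs out of a sequence of wells. Each well is filled in at a time when, with high probability, it has already been vacated.

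\begin{proof}
{\em Step 1: the potential.} Fix $b\in(a/(d-2),1)$. Let $\chi$ be a smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $n\ge1$, put
\[
t_n:=n!,\qquad r_n:=2t_n,\qquad h_n:=b\log(n+1),
\]
and, for $(t,y)\in\R^2$,
\[
V_n(t,y):=h_n\Bigl[1-\bigl(1-\chi(t-t_{n+1})\bigr)\bigl(1-\chi(|y|-r_n)\bigr)\Bigr],\qquad V:=\sum_{n\ge1}V_n.
\]
The sum is locally finite, so $V$ is smooth and nonnegative. If $t\ge t_n+1$, then $V(t,y)\ge h_1+\dots+h_{n-1}=b\log n!$. Since $\log n!/\log(n+1)!\to1$, we obtain
\begin{equation}\label{eq-V}
\inf_yV(t,y)\ge(b-o(1))\log t\qquad\text{as }t\to\infty.
\end{equation}
Let $\psi(s):=s\chi(s)$, so that $\psi(s)\ge(s-1)^+$. Define
\begin{equation}\label{eq-U}
U(x):=\sum_{k=3}^d\bigl[V(x_1,x_k)+\psi(x_k-x_1)+\psi(-x_k-x_1)\bigr]+(x_1-x_2)^2e^{|x|^2}+c_0.
\end{equation}
In orthogonal coordinates $(u,x')$ with $u=(x_1-x_2)/\sqrt2$, we have $U\ge2u^2e^{|x'|^2}+c_0$. Integrating first in $u$ shows that $e^{-U}$ is integrable. We choose $c_0$ so that its integral is $1$.

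Let $\ell:=|x|_\infty$ be large. If $x_1\ge\ell/2$, then $U(x)\ge(d-2)(b-o(1))\log\ell$ by \eqref{eq-V}. If $x_1<\ell/2$, there are three possibilities: $x_1\le-\ell/2$; or $|x_k|=\ell$ for some $k\ge3$; or $|x_1-x_2|\ge\ell/2$. In each of them, $U(x)\ge\ell/2-1+c_0$. As $(d-2)b>a$, it follows that $|x|^a\rho(x)\to0$.

{\em Step 2: escape.} Let $N$ be large. Start the process at time $t_N+1$ from
\[
z_N:=\bigl((t_N+1,\,t_N+1,\,0,\dots,0),\,(1,\dots,1)\bigr).
\]
Until coordinate $1$ or $2$ flips, we have $X_1(t)=X_2(t)=t$ and $|X_k(t)|\le t$ for $k\ge3$. At such points only the terms $V(x_1,x_k)$ in \eqref{eq-U} contribute to $\nabla U$. In particular, $\partial_2U=0$ there.

For $n\ge N$, call $[t_n+1,t_{n+1}+1]$ the $n$th stage. Suppose that neither of the first two coordinates has flipped before this stage. For $t$ in this stage and $|y|\le t$, every $V_j$ with $j\ne n$ has zero gradient at $(t,y)$. Up to time $t_{n+1}$, we have $\partial_tV_n=0$ and $V_n(t,y)=h_n\chi(|y|-r_n)$. During that period the first two coordinates do not flip. A coordinate $k\ge3$ flips at rate $h_n\chi'(|X_k|-r_n)$ when it moves away from $0$, and does not flip when it moves toward $0$.

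At the start of the stage, $|X_k|\le t_n+1\le r_n$. Within time $2r_n$, this coordinate enters the ramp $\{r_n\le|y|\le r_n+1\}$, moving outward. It crosses the ramp without flipping with probability $e^{-h_n}=(n+1)^{-b}$. Otherwise it turns back and begins a new attempt on the opposite side, at most $2r_n+2$ time units after the previous attempt began. For large $n$, there is room for at least
\[
\Bigl\lfloor\frac{t_{n+1}-t_n-1}{2r_n+2}\Bigr\rfloor\ge\frac n5
\]
attempts before time $t_{n+1}$. By the strong Markov property, the conditional probability that all of them fail is at most
\[
\e_n:=\exp\bigl\{-\tfrac15\,n(n+1)^{-b}\bigr\}.
\]

The gradient of $V_n$ vanishes on $\{|y|\ge r_n+1\}$. So, if all the coordinates $k\ge3$ have crossed by time $t_{n+1}$, they keep moving outward, and $\nabla U=0$ along the path during $[t_{n+1},t_{n+1}+1]$. In that case the first two coordinates do not flip in the $n$th stage. Summing over the stages, we obtain
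\[
p(z_N)\ge1-(d-2)\sum_{n\ge N}\e_n.
\]
Since $b<1$, the series converges, and $p(z_N)\to1$ as $N\to\infty$.
\end{proof}

\begin{Remark}
Theorems \ref{thm-all} and \ref{thm-sharp} identify the critical exponent $d-2$. For $d\ge3$, they do not decide whether the endpoint bound $\rho(x)=O(|x|^{-(d-2)})$ is enough for convergence from every initial state. Convergence from almost every initial state holds in all cases, by Theorem \ref{thm-ae}.
\end{Remark}

\end{document}
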